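\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\bE}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\mathrm e}
\newcommand{\df}{\mathop{}\!\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\spr}{spr}
\DeclareMathOperator{\card}{card}

\title[Local limit theorems at a single denominator]{Local limit theorems for quantum modular forms at a single denominator}
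\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f_\phi$ be the quantum modular form obtained by summing a H\"older function $\phi$ along the rational orbits of the Gauss map. For $\kappa<1/2$ and almost every $\phi\in C^\kappa$, in the sense of prevalence, we prove a local limit theorem for the values $f_\phi(a/q)$ at each single denominator $q$, with no averaging over $q$ and no exceptional set. The Gaussian law persists down to intervals containing only $(\log q)^{2+\eps}$ values, and at the scale of the mean spacing the values have Poisson statistics.

The proof combines expansion in $\SL(2,\Z/q\Z)$ with concentration of measure in the space of period functions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Euclid's algorithm, applied to a rational number $x\in(0,1)$, iterates the Gauss map $T(x)=\{1/x\}$ until it reaches $0$. Let $\ell(x)$ be the number of steps. A function $\phi:[0,1]\to\R$ defines a total cost
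\begin{equation}\label{eq:def-f}
 f_\phi(x):=\sum_{0\le k<\ell(x)}\phi(T^kx).
\end{equation}
When $x$ ranges over all fractions of denominator at most $Q$, such sums are well understood. Hensley~\cite{Hen} treated $\phi=1$. Baladi and Vall\'ee~\cite{BV} proved central and local limit theorems for costs depending on the partial quotients, and Baladi and Hachemi~\cite{BH} extended the local theorem to non-lattice costs.

The $1$-periodic extension of $f_\phi$ satisfies $f_\phi(x)-f_\phi(1/x)=\phi(x)$ on $(0,1)$. It is thus a quantum modular form in Zagier's sense~\cite{Zag}, with period function $\phi$. From this point of view Bettin and Drappeau~\cite{BD} obtained limit laws for H\"older observables, and Bettin, Drappeau and Lee~\cite{BDL} carried them over to cofinite Fuchsian groups with cusps. The motivating examples are modular symbols and other central values of additively twisted $L$-series.

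\medskip

The twists of an $L$-function by characters of conductor $q$ involve only the fractions of denominator exactly $q$. For this reason the conjectures of Mazur and Rubin~\cite{MR} concern one denominator at a time. Their global prediction is a Gaussian law at the scale $\sqrt{\log q}$. It has just been proved by Kim and Lee~\cite{KL}, along with its analogue for~\eqref{eq:def-f} when $\phi$ is Lipschitz. Their local prediction is equidistribution in residue classes. This is known on average over $q$~\cite{LS,CN} and in some Eisenstein cases~\cite{CN}, and He and Yan~\cite{HY} show that each admissible class occurs when $q$ is a large power of a fixed prime. We know of no observable for which a local limit theorem has been established at every large denominator. The difficulty is that the method of~\cite{KL} discards a middle portion of the orbit, which is harmless at the scale $\sqrt{\log q}$ but not at the scale~$1$.

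In loose terms, we prove the following.

\medskip

\emph{For almost every period function of H\"older exponent less than $1/2$, and for every large $q$, the values $f_\phi(a/q)$ are distributed like independent samples of a Gaussian law, at all scales down to the spacing between consecutive values.}

\medskip

The words ``almost every'' are a real limitation. Our local results do not apply to any prescribed period function. In particular they settle neither the residual conjecture of Mazur and Rubin nor the local limit theorem for $\ell(a/q)$.

\subsection{Denominators and a probability space}

For $q\ge3$ let
$$ \Sigma_q:=\{a/q:\ 1\le a<q,\ (a,q)=1\},\qquad M:=\card\Sigma_q,\qquad L:=\log q, $$
and let $\PP_q,\EE_q$ refer to the uniform measure on $\Sigma_q$. We will often use the bounds $q/M\ll\log L$ and $\ell(x)\ll L$ for $x\in\Sigma_q$.

Let $\df\nu=\df y/((1+y)\log2)$ be the Gauss measure, and
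$$ m_\phi:=\frac{12\log 2}{\pi^2}\int\phi\df\nu. $$
If $\phi\neq0$ is H\"older, let $\sigma_\phi^2>0$ be the variance constant in the central limit theorem averaged over denominators (see Section~\ref{sec:BE}). We denote by $\fg_q$ the Gaussian density of mean $m_\phi L$ and variance $\sigma_\phi^2L$.

\subsection{Functional space}

Let $C^\kappa$ be the Banach space of real $\kappa$-H\"older functions on $[0,1]$. Put $\Lambda(t):=\max(0,1-|t|)$ and $\Lambda_{j,i}(y):=\Lambda(2^jy-i)$. For each $j\geq 0$, the functions $(\Lambda_{j,i})_{0\le i\le2^j}$ sum to $1$ on $[0,1]$, and at most two of them are non-zero at any point. Given $0<H<1/2$, let
\begin{equation}\label{eq:def-W}
 W_H:=\sum_{j\ge0}2^{-jH}\sum_{0\le i\le2^j}\xi_{j,i}\Lambda_{j,i},
\end{equation}
where the $\xi_{j,i}$ are independent standard Gaussian variables. We call $j$ the \emph{level}. By the Borel--Cantelli lemma, almost surely
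\begin{equation}\label{eq:box}
 \max_i|\xi_{j,i}|\le j
\end{equation}
for all large $j$. Level $j$ then has norm $O(j2^{-j(H-\kappa)})$ in $C^\kappa$, so that the series converges in $C^\kappa$ for every $\kappa<H$.

Suppose that, for each $\phi_0\in C^\kappa$, a property holds almost surely for $\phi_0+W_H$. Then it is \emph{prevalent} in $C^\kappa$, in the terminology of~\cite{HSY}. This is the usual meaning of ``almost every'' in infinite dimensions.

\subsection{Main statement}

\begin{theorem}\label{th:main}
Let $0<H<1/2$ and $\delta:=(1-2H)/40$, and let $\phi_0$ be any H\"older function on $[0,1]$. Almost surely, the function $\phi=\phi_0+W_H$ has the following two properties.
\begin{enumerate}
\item For every $q\ge3$ and every bounded interval $I\subset\R$,
$$ \card\{x\in\Sigma_q: f_\phi(x)\in I\}=M\int_I\fg_q+O_{\phi,H}\Big(\frac{M|I|}{(\log q)^{1/2+\delta}}+(\log q)^2\Big). $$
\item Keep $\phi$ fixed, and pick $v\in\R$ with density $\fg_q$. As $q\to\infty$ through all integers, the point process
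$$ \big\{M\fg_q(v)(f_\phi(x)-v):\ x\in\Sigma_q\big\} $$
converges in law to the Poisson process of intensity $1$ on $\R$.
\end{enumerate}
\end{theorem}

Within a bounded number of standard deviations from the mean, we have $\fg_q\asymp(\log q)^{-1/2}$. There, part (1) is an asymptotic formula as soon as its main term exceeds $(\log q)^{2+\eps}$. Applying it to intervals of fixed length, and summing over their translates, we obtain the following.

\begin{corollary}
Let $0<\kappa<1/2$. For a prevalent set of $\phi\in C^\kappa$, we have
$$ \sigma_\phi\sqrt{2\pi\log q}\ \PP_q\big(f_\phi(x)-m_\phi\log q-z\sigma_\phi\sqrt{\log q}\in J\big)\longrightarrow|J|\,\e^{-z^2/2}\qquad(q\to\infty) $$
for each bounded interval $J$, uniformly in $z\in\R$. Moreover, the values of $f_\phi$ on $\Sigma_q$ become equidistributed modulo every positive real number.
\end{corollary}

The proof starts from a quantitative form of the theorem of Kim and Lee, which holds for all observables.

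\begin{theorem}\label{th:BE}
Let $\phi\ne0$ be a H\"older function on $[0,1]$. For all $q\ge3$,
$$ \sup_{v\in\R}\Big|\PP_q(f_\phi(x)\le v)-\int_{-\infty}^v\fg_q\Big|\ll_\phi\frac{\log\log q}{\sqrt{\log q}}. $$
\end{theorem}

\subsection{Overview}

Theorem~\ref{th:BE} controls the law of $f_\phi$ at scales larger than $\log L$. Its proof follows the plan of~\cite{KL}: the two halves of the orbit of $a/q$ are read from $a$ and from its inverse modulo $q$, and they are decorrelated by the Bourgain--Gamburd method~\cite{BG}. This use of expansion goes back to Shkredov~\cite{Shk}, and for general moduli it rests on Zhang's flattening theorem~\cite{Zha}. The decorrelation estimate of~\cite{KL} is for functions constant on blocks of $q^\eps$ consecutive residues. We need blocks of length $(\log q)^{O(1)}$, so we give the argument in full.

The new part of the paper is the passage to smaller scales. Generic perturbations are a familiar way to produce cancellation in hyperbolic dynamics, see~\cite{Dol,Gos}. Here, however, one perturbation has to serve for all denominators. For each $q$ we therefore need a failure probability exponentially small in the length $L$ of the orbits, and a second moment does not give this.

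Level $j$ of~\eqref{eq:def-W} moves $f_\phi(x)$ by about $2^{-jH}\sqrt L$. The level responsible for the scale $1$ thus has about $L^{1/(2H)}$ coefficients, which is much more than $L$ precisely when $H<1/2$. A second moment shows that half of the coefficient vectors smooth out the law of $f_\phi$. By Gaussian isoperimetry, all vectors outside a set of measure $q^{-4}$ lie within distance $O(\sqrt L)$ of that half. We show that a displacement of this size changes $f_\phi$ by a constant plus a negligible error, on nearly all of $\Sigma_q$. Hence the smoothing holds with the required probability.

At very small scales we use instead the starting point $a/q$ of each orbit, and we follow the few values lying near a given real number. Finally, at the level $2^j\asymp q^2$ each fraction has a coefficient of its own, and this yields the Poisson statistics.

\subsubsection*{Organisation of the paper}
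\begin{itemize}
\item Section~\ref{sec:exp} contains the decorrelation estimate.
\item In Section~\ref{sec:halves} we cut the orbits in two, and deduce Theorem~\ref{th:BE} and a deviation bound.
\item In Section~\ref{sec:random} we compare the law of $f_\phi$ at consecutive dyadic scales.
\item Theorem~\ref{th:main} is proved in Section~\ref{sec:proof}.
\end{itemize}

\subsection*{Notations}

The letter $c$ stands for a positive absolute constant, which may vary between occurrences. We assume that $q$ is large whenever this is convenient. The spectral radius is written $\spr$, the Euclidean norm $|\cdot|$, and expectation over the Gaussian coefficients $\bE$. We use four standard inequalities, for which see~\cite{BLM}. In the first two, $\xi$ is a standard Gaussian vector.
\begin{itemize}
\item (Isoperimetry.) If $\cG$ has Gaussian measure at least $1/2$, then $\xi$ is at distance at least $t$ from $\cG$ with probability at most $\e^{-t^2/2}$.
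\item (Gaussian concentration.) A $K$-Lipschitz function of $\xi$ differs from its mean by more than $tK$ with probability at most $2\e^{-t^2/2}$.
\item (Bernstein.) A sum of independent variables bounded by $1$, of total variance $s$, differs from its mean by more than $t$ with probability at most $2\exp(-ct^2/(s+t))$.
\item (McDiarmid.) A function of $n$ independent variables, each of which can affect it by at most $K$, differs from its mean by more than $t$ with probability at most $2\exp(-2t^2/(nK^2))$.
\end{itemize}

\section{Expansion and decorrelation}\label{sec:exp}

Let $G_d:=\SL(2,\Z/d\Z)$. We call a matrix modulo $d$ \emph{primitive} if it is non-zero modulo each prime factor of $d$. The following result is~\cite[Theorem~2.4]{Zha}, and for squarefree $d$ it goes back to~\cite{BGS}. The norms in it are taken with respect to counting measure.

\begin{theorem}[Zhang]\label{th:zhang}
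Given $\gamma_1,\gamma_2>0$, there are $\omega\in(0,1]$ and $\omega'>0$ with the following property. Let $\rho$ be a probability measure on $G_d$ with $\|\rho\|_2>d^{-3/2+\gamma_1}$. Suppose that
\begin{equation}\label{eq:nonconc}
 \rho\{g:\Tr(Bg)\equiv t \bmod e\}<e^{-\gamma_2}
\end{equation}
for all primitive $B$, all $t$, and all divisors $e>d^\omega$ of $d$. Then $\|\rho*\rho\|_2<d^{-\omega'}\|\rho\|_2$.
\end{theorem}

Put $u=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $w=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. The matrices $u^2$ and $wu^2w^{-1}$ freely generate a subgroup $\Gamma$ of $\SL(2,\Z)$. Let $m$ be an integer larger than a suitable absolute constant. Let $\alpha_0$ be the uniform measure on $\{u^{2h}:0\le h<m\}$, let $\check\alpha_0$ be its image under inversion, and set
$$ \alpha:=\alpha_0*\check\alpha_0,\qquad\beta:=w\alpha w^{-1},\qquad\mu:=\alpha*\beta. $$

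\subsection{Non-concentration}

\begin{lemma}\label{lem:escape}
For $k\ge24$, every proper affine subspace $E$ of $M_2(\R)$ satisfies $\mu^{*8k}(E)\le2m^{-k/32}$.
\end{lemma}

\begin{proof}
Let measures act on $\ell^2(\Gamma)$ by left convolution. Let $P$ be the projection onto the reduced words beginning with $u^{\pm2}$. The translates by powers of $u^2$ of a vector in the range of $1-P$ have disjoint supports, so $\|\alpha(1-P)\|\le m^{-1/2}$. Likewise $\|P\beta\|=\|\beta P\|\le m^{-1/2}$. Hence $\|\alpha\beta\|\le2m^{-1/2}\le m^{-1/3}$, and each atom of $\mu^{*k}$ has mass at most $m^{-k/3}$.

Let $y,y',z$ be independent, of law $\mu^{*k}$. The word length of $y'y^{-1}$ is at most $4km$, and a cyclic subgroup of $\Gamma$ has at most $8km+1$ elements that short. So $y'y^{-1}$ lies in a given cyclic subgroup with probability at most $(8km+1)m^{-k/3}\le m^{-k/4}$.

Let $p_s(k)$ be the supremum of $\mu^{*k}(E)$ over affine subspaces of dimension at most $s$. Consider $E$ of dimension $s\in\{1,2,3\}$ which meets $\SL(2,\R)$. Since $\SL(2,\R)$ affinely spans $M_2(\R)$, the stabilizer of $E$ under left multiplication is a proper algebraic subgroup. It is therefore virtually solvable, and it meets the free group $\Gamma$ in a cyclic group. If $y'y^{-1}$ is not in this stabilizer, then $y^{-1}E\cap y'^{-1}E$ has dimension less than $s$. By the Cauchy--Schwarz inequality in $z$, the quantity $\mu^{*2k}(E)^2$ is at most the probability that $z\in y^{-1}E\cap y'^{-1}E$. Thus
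$$ p_s(2k)^2\le m^{-k/4}+p_{s-1}(k). $$
Starting from $p_0(k)\le m^{-k/3}$, we find $p_1(2k)\le2m^{-k/8}$, then $p_2(4k)\le2m^{-k/16}$, and then $p_3(8k)\le2m^{-k/32}$.
\end{proof}

\subsection{A spectral bound}

The \emph{conductor} of an irreducible unitary representation of $G_q$ is the least $d\mid q$ such that it factors through $G_d$.

\begin{lemma}\label{lem:spectral}
There is an absolute constant $A_0\ge1$ such that every irreducible representation $\pi$ of conductor $d>m^{A_0}$ satisfies
$$ \|\pi(\alpha_0)^*\pi(w)\pi(\alpha_0)\|\le m^{-c}. $$
\end{lemma}

\begin{proof}
Take $\gamma_1=1/8$ and $\gamma_2=1/5000$ in Theorem~\ref{th:zhang}, and let $A_0:=1680/\omega$. Let $e>d^\omega$ divide $d$. Then
$$ k=k(e):=\Big\lfloor\frac{\log e}{70\log m}\Big\rfloor\ge24. $$
The matrices $g$ in the support of $\mu^{*8k}$ have entries at most $(2m)^{16k}\le m^{17k}$ in absolute value. Suppose that five of them satisfy $\Tr(Bg)\equiv t\bmod e$, with $B$ primitive. The determinant of the five vectors $(g,1)\in\Z^5$ is then divisible by $e$. It is at most $120m^{68k}<e$ in absolute value, so it vanishes. All the solutions in the support therefore lie in one proper affine subspace. By Lemma~\ref{lem:escape}, their mass is at most $2m^{-k/32}\le2e^{-1/4480}<e^{-\gamma_2}$.

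This bound passes to higher convolution powers, because multiplying $B$ by an element of $G_d$ keeps it primitive. Hence $\rho:=\mu^{*8k(d)}\bmod d$ and all its powers satisfy~\eqref{eq:nonconc}. Convolution with a probability measure does not increase the norm, so with $J:=\lceil3/(2\omega')\rceil$ we get $\|\rho^{*2^J}\|_2\le d^{-3/2+1/8}$.

We recall why $\dim\pi\ge d^{1/2}$. The representation $\pi$ is a tensor product over the prime powers $p^r\,\|\,d$. The kernel of $G_{p^r}\to G_{p^{r-1}}$ is generated by the conjugates of $u^{p^{r-1}}$. It follows that $\pi(u)$ has an eigenvalue $\zeta$ of exact order $d$. Conjugating by diagonal matrices, we see that $\zeta^{t^2}$ is an eigenvalue for every unit $t$, and these are $d^{1-o(1)}$ distinct numbers.

Plancherel's formula now gives
$$ \|\pi(\rho)^{2^J}\|^2\le\frac{d^3}{\dim\pi}\|\rho^{*2^J}\|_2^2\le d^{-1/4}. $$
Since $k(d)\le\log d/(70\log m)$, we deduce $\spr\pi(\mu)\le m^{-2^{-J}}$. Finally, the square of the norm in the statement equals $\spr(\pi(\alpha_0)^*\pi(\beta)\pi(\alpha_0))=\spr\pi(\mu)$.
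\end{proof}

\subsection{Modular inverses}

For $x=a/q\in\Sigma_q$, define $x^*=a^*/q\in\Sigma_q$ by $aa^*\equiv-1\bmod q$.

\begin{proposition}\label{prop:decor}
Let $1\le N\le q$, and let $F,G:[0,1)\to[0,1]$ be step functions with at most $q/N$ steps. Then
$$ \EE_q\big(F(x)G(x^*)\big)=\int_0^1F\int_0^1G+O\Big(\frac qMN^{-c}\Big). $$
\end{proposition}

\begin{proof}
We may assume that $N$ is large. Regard $F$, $G$ and the constant $\one$ as functions of $a\in\Z/q\Z$. Extend them by zero from the points $[a:1]$ to the projective line over $\Z/q\Z$. Let $\pi$ be the permutation representation of $G_q$ on this line, each point having mass $1/q$. The operator $\pi(w)$ is self-adjoint, and
$$ \langle F,\pi(w)G\rangle=\frac Mq\,\EE_q\big(F(x)G(x^*)\big),\qquad\langle\one,\pi(w)\one\rangle=\frac Mq. $$
Moreover, $\|K-\pi(u^h)K\|^2\le|h|/N$ for $K\in\{F,G,\one\}$.

Let $m:=\lfloor N^{1/(4A_0)}\rfloor$ and $d_0:=m^{A_0}\le N^{1/4}$. Expand $F$ in the characters $a\mapsto\e^{2\pi ian/q}$. Write $F=F_0\one+F_1+F_2$, according to whether the reduced denominator of $n/q$ equals $1$, lies in $(1,d_0]$, or exceeds $d_0$. Then
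$$ F_0=\int_0^1F+O(1/N),\qquad\|F_1\|\ll d_0\|F-\pi(u)F\|\le N^{-1/4}. $$
If $d\mid q$ and $d\le d_0$, then $F_2$ is annihilated by averaging over the powers of $u^d$. So $F_2$ lies in the sum of the irreducible subrepresentations of conductor greater than $d_0$. Also $\|F_2-\pi(u^h)F_2\|^2\le|h|/N$. For $K\in\{G,\one\}$, Lemma~\ref{lem:spectral} therefore gives
$$ \langle F_2,\pi(w)K\rangle=\langle\pi(\alpha_0)F_2,\pi(w)\pi(\alpha_0)K\rangle+O\big((m/N)^{1/2}\big)\ll N^{-c}. $$
Thus $\langle F,\pi(w)K\rangle=F_0\langle\one,\pi(w)K\rangle+O(N^{-c})$. We use this with $K=G$, and then again with $(F,K)$ replaced by $(G,\one)$.
\end{proof}

\section{The two halves of an orbit}\label{sec:halves}

\subsection{Decomposition}

Write $[a_1,\dotsc,a_n]$ for the continued fraction $1/(a_1+1/(a_2+\dotsb))$, and $K(a_1,\dotsc,a_n)$ for its denominator. This denominator is invariant under reversal, and is at least $2^{(n-1)/2}$. For two words $\mathbf a,\mathbf b$ we have $K(\mathbf a)K(\mathbf b)\le K(\mathbf{ab})\le2K(\mathbf a)K(\mathbf b)$.

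Let $Y\ge1$. Suppose that $y=[a_1,a_2,\dotsc]$ is irrational, or has denominator greater than $2Y$. Let $n=n_Y(y)$ be maximal with $K(a_1,\dotsc,a_n)\le Y$. For rational $y$, the word $(a_1,\dotsc,a_n)$ is the same for both expansions of $y$. The points giving a prescribed word form an interval, whose ends are Farey neighbours of denominators at most $Y$ and $2Y$. Each of these intervals has length at least $1/(2Y^2)$, so there are at most $2Y^2$ of them. Given $g:[0,1]\to\R$, the functions
$$ S^+_g(y):=\sum_{j\le n}g([a_j,\dotsc,a_n]),\qquad S^-_g(y):=\sum_{j\le n}g([a_j,\dotsc,a_1]) $$
are constant on each interval. The next lemma is a variant of~\cite[eq.~(1.1)]{KL}.

\begin{lemma}\label{lem:halves}
Let $g$ have modulus of continuity $\omega_g$. If $q>2Y^2$ and $x\in\Sigma_q$, then
$$ f_g(x)=S_g^+(x)+S_g^-(x^*)+O\Big(\|g\|_\infty\log(q/Y^2)+\sum_{k\ge0}\omega_g(2^{-k})\Big). $$
\end{lemma}

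\begin{proof}
Choose the expansion $x=[a_1,\dotsc,a_r]$ with $r$ even. Then $x^*=[a_r,\dotsc,a_1]$, and
$$ f_g(x)=\sum_{j\le r}g([a_j,\dotsc,a_r])+O(\|g\|_\infty). $$
Let $n=n_Y(x)$ and $n'=n_Y(x^*)$. We have $n+n'<r$, since otherwise $q\le2Y^2$. The last $n'$ terms of the sum give exactly $S_g^-(x^*)$. The first $n$ terms give $S_g^+(x)$ with an admissible error, because $|[a_j,\dotsc,a_r]-[a_j,\dotsc,a_n]|\le2^{j-n}$. If at least three terms remain, then $q>Y^2K(a_{n+2},\dotsc,a_{r-n'-1})$. Hence the number of remaining terms is $O(\log(q/Y^2))$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:BE}}\label{sec:BE}

We quote the following case of~\cite[Theorem~3.1 and Corollary~3.2]{BD}. Let $\phi$ be H\"older on $[0,1]$, and not of the form $t\log+h-h\circ T$ with $t\in\R$. Then there is $\sigma_\phi>0$ such that the proportion of fractions $x\in(0,1)$ of denominator at most $q$ with $f_\phi(x)\le v$ is
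\begin{equation}\label{eq:BD}
 \int_{-\infty}^v\fg_q+O_\phi(L^{-1/2}),
\end{equation}
uniformly in $v$.

The only excluded function is $\phi=0$. Indeed, if $\phi$ has the excluded form, then $\phi-t\log$ sums to zero on each periodic orbit. The fixed points $[a,a,\dotsc]$ with $a\to\infty$ give $t=0$ and $\phi(0)=0$. The periods $(a_1,\dotsc,a_n,a)$ with $a\to\infty$ then give $\sum_{j\le n}\phi([a_j,\dotsc,a_n])=0$ for every word. So $\phi$ vanishes at all rationals.

Now let $Y^2:=qL^{-C}$, with $C$ a large absolute constant, and set
$$ Z(y,y'):=\lfloor S_\phi^+(y)\rfloor+S_\phi^-(y'). $$
Let $\Phi$ be the distribution function of $Z$ for Lebesgue measure on $[0,1]^2$. Consider any $q'\in[q/L,q]$. The function $\lfloor S^+_\phi\rfloor$ takes $O_\phi(L)$ values. We apply Proposition~\ref{prop:decor} for each of them, with $N\gg L^{C-1}$, and obtain
$$ \PP_{q'}(Z(x,x^*)\le v)=\Phi(v)+O_\phi(1/L). $$
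By Lemma~\ref{lem:halves}, we have $|f_\phi(x)-Z(x,x^*)|\le\Delta$ on $\Sigma_{q'}$, for some $\Delta\ll_\phi\log L$. As $\Phi$ does not depend on $q'$, it follows that
$$ \PP_{q'}(f_\phi\le v-2\Delta)-O_\phi(1/L)\le\PP_q(f_\phi\le v)\le\PP_{q'}(f_\phi\le v+2\Delta)+O_\phi(1/L). $$
Average this over $q'$ with weights $\card\Sigma_{q'}$. The omitted denominators $q'<q/L$ have relative weight $O(L^{-2})$. The theorem follows from~\eqref{eq:BD} and $\|\fg_q\|_\infty\ll_\phi L^{-1/2}$. \qed

\subsection{A deviation bound}

\begin{lemma}\label{lem:dev}
Fix $\eps,A,C>0$. If $g:[0,1]\to[-1,1]$ is $L^C$-Lipschitz, then
$$ \PP_q\Big(|f_g(x)-m_gL|>L^\eps\big(1+\sqrt L\,\|g\|_{L^2}\big)\Big)\ll_{\eps,A,C}L^{-A}. $$
\end{lemma}

\begin{proof}
We use two classical facts~\cite{IK}. Under $\nu$, the partial quotients are exponentially $\psi$-mixing. Also, the law of $(a_1,\dotsc,a_n)$ is invariant under reversal. Put $b:=\lceil(\log L)^2\rceil$ and $s:=1+\sqrt L\|g\|_{L^2}$.

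We claim that for each $n\le3L$,
\begin{equation}\label{eq:birkhoff}
 \sum_{k<n}g(T^ky)=n\int g\df\nu+O(b^2s)
\end{equation}
outside a set of $\nu$-measure $O(b\e^{-cb})$. To see this, replace $g$ by its conditional expectation on the first $b$ partial quotients. This changes $g$ by $O(1/L)$, preserves its mean, and does not increase its norm in $L^2(\nu)$. Split the sum according to $k$ modulo $2b$. Within one class, the terms depend on blocks of partial quotients separated by gaps of length $b$. By $\psi$-mixing, their joint law is at most twice the product of their laws. Bernstein's inequality with $t=bs$, applied to each class, proves the claim.

We first apply the claim to $\min(|\log y|,A'\log L)/(A'\log L)$, with $A':=A+2$. Outside a set of measure $O(L^{-A-1})$, the truncation does not affect the first $3L$ iterates. We have $\log K(a_1,\dotsc,a_n)=\sum_{k<n}|\log T^ky|+O(1)$, and $\int|\log y|\df\nu=\pi^2/(12\log2)$. With $Y:=\sqrt q/2$, we deduce that
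$$ n_Y(y)=\frac{6\log2}{\pi^2}L+O(b^3\sqrt L) $$
outside a set of measure $O(L^{-A-1})$.

Next we apply the claim to $g$. For fixed $n$, the sum $\sum_{j\le n}g([a_j,\dotsc,a_n])$ differs from the left-hand side of~\eqref{eq:birkhoff} by $O(\log L)$. It has the same law as $\sum_{j\le n}g([a_j,\dotsc,a_1])$. We take a union bound over $n\le 3L$, and use $|\int g\df\nu|\ll\|g\|_{L^2}$. This gives
$$ S_g^\pm(y)=\tfrac12m_gL+O(b^3s) $$
outside a set of measure $O(L^{-A-1})$.

The set where this fails is a union of intervals of length at least $1/(2Y^2)=2/q$. Its probability under $\PP_q$ is therefore $O(L^{-A-1}q/M)$. Since $x^*$ is also uniform on $\Sigma_q$, Lemma~\ref{lem:halves} concludes the proof.
\end{proof}

\section{Perturbation estimates}\label{sec:random}

From now on $\phi=\phi_0+W_H$ and $f=f_\phi$, and implied constants may depend on $H$. We fix $\eps:=(1-2H)/20=2\delta$, so that
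\begin{equation}\label{eq:eps}
 H(1+8\eps)<\tfrac12-3\eps.
\end{equation}
The letter $\eta$ will range over the powers of $2$, with exponents of either sign. Define
$$ p_\eta(v):=\frac1\eta\,\EE_q\,\Lambda\Big(\frac{v-f(x)}\eta\Big),\qquad D(\eta):=\sup_{|J|=\eta}\frac{\PP_q(f(x)\in J)}\eta, $$
where $J$ runs over intervals. Thus $p_\eta$ is the density of the values of $f$, smoothed at scale $\eta$. We have
\begin{equation}\label{eq:D}
 D(\eta)\ll\|p_{2\eta}\|_\infty,\qquad\PP_q(f(x)\in J)\le2|J|D(\eta)\quad(|J|\ge\eta).
\end{equation}
The function $\psi(t):=\Lambda(t)-\frac12\Lambda(t/2)$ is Lipschitz, is supported in $[-2,2]$, and has integral zero. Our goal is to bound
\begin{equation}\label{eq:diff}
 p_\eta(v)-p_{2\eta}(v)=\frac1\eta\,\EE_q\,\psi\Big(\frac{v-f(x)}\eta\Big).
\end{equation}

For each pair $(q,\eta)$ we will choose one level $j$, and condition on all the others. We then write $n:=2^j$, $\tau:=n^{-H}$, $\Lambda_i:=\Lambda_{j,i}$ and $\xi:=(\xi_{j,i})_i$, so that
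\begin{equation}\label{eq:level}
 f(x)=f^\flat(x)+\tau\langle V(x),\xi\rangle,\qquad V_i(x):=\sum_{k<\ell(x)}\Lambda_i(T^kx).
\end{equation}
Here $f^\flat$ does not depend on $\xi$, and $V_i(x)\ge0$ with $\sum_iV_i(x)=\ell(x)\ll L$. The chosen levels tend to infinity with $q$, uniformly in $\eta$. Almost surely they satisfy~\eqref{eq:box} for all large $q$.

\subsection{Intermediate scales}

\begin{lemma}\label{lem:distinct}
Fix $A,C>0$, and suppose that $L^{1+8\eps}\le n\le L^C$. For every $x'\in\Sigma_q$,
$$ \PP_q\big(|V(x)-V(x')|^2\le cL\big)\ll_{A,C}L^{-A}. $$
\end{lemma}

\begin{proof}
Let $I_0:=\{i:V_i(x')=0\}$, which omits only $O(L)$ indices, and let $g:=(\sum_{i\in I_0}\Lambda_i)^2$. This function has values in $[0,1]$ and is $O(n)$-Lipschitz. It equals $1$ outside a set of measure $O(L/n)$, so $m_g\gg1$. By positivity,
$$ |V(x)-V(x')|^2\ge\sum_{i\in I_0}V_i(x)^2\ge\sum_{k<\ell(x)}\sum_{i\in I_0}\Lambda_i(T^kx)^2\ge\tfrac12f_g(x). $$
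We conclude by Lemma~\ref{lem:dev}.
\end{proof}

\begin{proposition}\label{prop:mid}
Almost surely, for all large $q$ and all $\eta\in[L^{-50},L^\eps]$,
$$ \|p_\eta-p_{2\eta}\|_\infty\ll L^{-\eps}D(\eta)+L^{-3}. $$
\end{proposition}

\begin{proof}
Choose the level so that $\eta L^{2\eps-1/2}\le\tau<2\eta L^{2\eps-1/2}$. By~\eqref{eq:eps}, we have $L^{1+8\eps}\le n\le L^{51/H}$. For another vector $\xi'\in\R^{n+1}$, let $f'$, $p'_\eta$ and $D'$ be the objects obtained on replacing $\xi$ by $\xi'$ in~\eqref{eq:level}.

\smallskip
\emph{A good set of measure at least $1/2$.} Let $\chi_{\xi'}(\theta):=\EE_q\e^{i\theta f'(x)}$ and $\Theta:=L^{-\eps}/\eta$. If $|\theta|\ge\Theta$, then $\theta^2\tau^2L\ge L^{2\eps}$. For standard Gaussian $\xi'$, Lemma~\ref{lem:distinct} then gives
$$ \bE|\chi_{\xi'}(\theta)|^2\le\frac1{M^2}\sum_{x,x'\in\Sigma_q}\exp\big(-\tfrac12\theta^2\tau^2|V(x)-V(x')|^2\big)\ll L^{-110}. $$
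The Fourier transform $\hat\psi$ is integrable, so $\int|\hat\psi(\eta\theta)|\df\theta\ll L^{50}$. Let $\cG$ be the set of $\xi'$ satisfying $\max_i|\xi'_i|\le j$ and
\begin{equation}\label{eq:good}
 \int_{|\theta|\ge\Theta}|\chi_{\xi'}(\theta)\hat\psi(\eta\theta)|\df\theta\le L^{-3}.
\end{equation}
By Markov's inequality, $\cG$ has Gaussian measure at least $1/2$.

Let $\xi'\in\cG$. Fix a Schwartz function $k$ with $0\le\hat k\le1$ and $\hat k=1$ on $[-1,1]$. Put $k_\Theta(y):=\Theta k(\Theta y)$ and $\psi_\eta(y):=\eta^{-1}\psi(y/\eta)$. By~\eqref{eq:good} and Fourier inversion, replacing $\psi_\eta$ by $\psi_\eta*k_\Theta$ in the formula~\eqref{eq:diff} for $p'_\eta-p'_{2\eta}$ causes an error $O(L^{-3})$. Since $\psi$ has integral zero,
$$ \psi_\eta*k_\Theta(y)\ll\eta\Theta\cdot\frac{\Theta}{(1+\Theta|y|)^2}. $$
Using~\eqref{eq:D} on intervals of length $1/\Theta$, we obtain
\begin{equation}\label{eq:good2}
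 \|p'_\eta-p'_{2\eta}\|_\infty\ll L^{-\eps}D'(\eta)+L^{-3}\qquad(\xi'\in\cG).
\end{equation}

\smallskip
\emph{Stability.} By isoperimetry, with probability at least $1-q^{-4}$ there is $\xi'\in\cG$ with $|\xi-\xi'|\le3\sqrt L$. Assume this, and assume~\eqref{eq:box}. Then $f-f'=2j\tau f_g$, where
$$ g:=\frac1{2j}\sum_i(\xi_i-\xi_i')\Lambda_i. $$
This function is bounded by $1$ and is $2n$-Lipschitz. By convexity, $\|g\|_{L^2}^2\le|\xi-\xi'|^2/n\ll L^{-8\eps}$. Let $v_0:=2j\tau m_gL$, and apply Lemma~\ref{lem:dev} with exponent $\eps/2$. Outside a subset of $\Sigma_q$ of probability $O(L^{-53})$, we get
$$ |f(x)-f'(x)-v_0|\ll j\tau L^{\eps/2}L^{1/2-4\eps}\ll\eta L^{-3\eps/2}\log L. $$
This is at most $\eta L^{-\eps}$ for large $q$. It follows that $D'(\eta)\ll D(\eta)+L^{-3}$. Since $\psi$ is Lipschitz with compact support, it also follows that
$$ (p_\eta-p_{2\eta})(v)=(p'_\eta-p'_{2\eta})(v-v_0)+O\big(L^{-\eps}D(\eta)+L^{-3}\big). $$
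Together with~\eqref{eq:good2}, this is the stated bound. There are $O(\log L)$ values of $\eta$ for each $q$, so the Borel--Cantelli lemma applies.
\end{proof}

\subsection{Small scales}

\begin{proposition}\label{prop:small}
Almost surely, for all large $q$ and all $\eta\in[L^{50}/q,L^{-50}]$,
$$ \|p_\eta-p_{2\eta}\|_\infty\ll L^{-2}D(\eta)+L^{-3}. $$
\end{proposition}

\begin{proof}
Choose the level so that $L^5\eta\le\tau<2L^5\eta$. Then $j\ll L$, and $1/n\le\tau^2\ll L^{10}\eta^2$. Fix $v\in\R$, and define
$$ \cP:=\{x\in\Sigma_q:|f^\flat(x)-v|\le L^3\tau\},\qquad P:=\card\cP,\qquad\Psi(\xi):=\sum_{x\in\cP}\psi\Big(\frac{v-f(x)}\eta\Big). $$
The set $\cP$ does not depend on $\xi$. Under~\eqref{eq:box} we have $f-f^\flat\ll L^2\tau$, and therefore
\begin{equation}\label{eq:population}
 p_\eta(v)-p_{2\eta}(v)=\frac{\Psi(\xi)}{M\eta},\qquad P\ll ML^3\tau D(\eta)\ll ML^8\eta D(\eta).
\end{equation}

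Let $N_i:=\sum_{x\in\cP}V_i(x)$, so that $\sum_iN_i\ll LP$. Call $i$ \emph{heavy} if $N_i>L^{-33}P$, and \emph{light} otherwise. There are $O(L^{34})$ heavy indices, and we condition on the corresponding $\xi_i$ as well. As a function of the light coordinates, $\Psi$ has Lipschitz constant
$$ \ll\frac\tau\eta\Big(\sum_{i\text{ light}}N_i^2\Big)^{1/2}\ll L^5\big(L^{-32}P^2\big)^{1/2}=L^{-11}P. $$

We now bound its mean. The supports of the heavy $\Lambda_i$ contain $O(L^{34}(1+q/n))$ points of $\Sigma_q$, and we estimate those terms trivially. For any other $x$, the term $k=0$ of~\eqref{eq:level} gives
$$ \sum_{i\text{ light}}V_i(x)^2\ge\sum_i\Lambda_i(x)^2\ge\tfrac12. $$
So $f(x)$ is conditionally Gaussian with variance at least $\tau^2/2$, and its density has derivative $O(\tau^{-2})$. Since $\psi$ has integral zero, the term of $x$ has mean $O(\eta^2/\tau^2)=O(L^{-10})$.

By Gaussian concentration, with probability at least $1-2\e^{-L^2/2}$ we therefore have
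$$ \Psi(\xi)\ll L^{-10}P+L^{34}(1+q/n). $$
Inserting this in~\eqref{eq:population}, we obtain
$$ p_\eta(v)-p_{2\eta}(v)\ll L^{-2}D(\eta)+L^{35}\Big(\frac1{q\eta}+\frac1{n\eta}\Big)\ll L^{-2}D(\eta)+L^{-5}. $$
The failure probabilities are summable over $q$, $\eta$ and $v\in q^{-3}\Z\cap[-q,q]$. This grid suffices, because $p_\eta-p_{2\eta}$ is $O(q^2)$-Lipschitz and, for large $q$, vanishes outside $[-q,q]$.
\end{proof}

\subsection{Summing over the scales}

Let $N(I):=\card\{x\in\Sigma_q:f(x)\in I\}$. In the rest of the paper, implied constants may also depend on $\phi$.

\begin{proposition}\label{prop:sum}
Almost surely, for all large $q$ and all bounded intervals $I$,
$$ N(I)=M\int_I\fg_q+O\big(M|I|L^{-1/2-\delta}+L^{50}\big). $$
\end{proposition}

\begin{proof}
Almost surely $\phi$ is H\"older and non-zero, so Theorem~\ref{th:BE} applies. Let $\eta_0$ and $\eta_1$ be the largest and the smallest powers of $2$ in $[L^{50}/q,L^\eps]$. Integrating by parts, and using $\|\fg_q'\|_\infty\ll1/L$, we find
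$$ \|p_{\eta_0}-\fg_q\|_\infty\ll\frac{\log L}{\eta_0\sqrt L}+\frac{\eta_0}L\ll L^{-1/2-\delta}. $$
By~\eqref{eq:D} and Propositions~\ref{prop:mid} and~\ref{prop:small}, we have
$$ \|p_\eta-p_{2\eta}\|_\infty\le\delta_\eta\|p_{2\eta}\|_\infty+O(L^{-3})\qquad(\eta_1\le\eta<\eta_0). $$
Here $\delta_\eta\ll L^{-\eps}$ for $O(\log L)$ values of $\eta$, and $\delta_\eta\ll L^{-2}$ for the $O(L)$ others. Thus $\sum_\eta\delta_\eta\ll L^{-\delta}$. Iterating the inequality shows that $\|p_\eta\|_\infty\ll L^{-1/2}$ throughout the range. Summing it then gives $\|p_{\eta_1}-\fg_q\|_\infty\ll L^{-1/2-\delta}$. It remains to note that $N(I)/M=\int_Ip_{\eta_1}+O(\eta_1D(\eta_1))$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

\subsection{Independent components}

Take the level $j$ with $4q^2\le2^j<8q^2$. For $x\in\Sigma_q$, choose $i(x)$ with $\Lambda_{j,i(x)}(x)\ge1/2$. The support of $\Lambda_{j,i(x)}$ has length less than $q^{-2}$, so it contains no other fraction of denominator at most $q$. The points $T^kx'$, for $x'\in\Sigma_q$ and $k\ge1$, have denominators less than $q$. Hence, among the values of $f$ on $\Sigma_q$, only $f(x)$ involves $\xi_{j,i(x)}$. It does so with a coefficient $c_x\ge\frac12(8q^2)^{-H}$.

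Put $\tau:=q^{-2H}/8\le c_x$. After adjoining independent Gaussian variables to the probability space, we can write
$$ c_x\xi_{j,i(x)}=\tau\zeta_x+(c_x^2-\tau^2)^{1/2}\zeta'_x $$
with $\zeta_x,\zeta'_x$ independent and standard. We do this for every $q$, which does not affect almost sure statements about $\phi$. We obtain
$$ f(x)=f^\circ(x)+\tau\zeta_x\qquad(x\in\Sigma_q), $$
where the $\zeta_x$ are independent of each other and of $f^\circ$. Since $H<1/2$, the product $M\tau$ exceeds a fixed positive power of $q$.

Let $\gamma_\tau$ be the centred Gaussian density of variance $\tau^2$, and define the probability density
$$ \rho(v):=\EE_q\,\gamma_\tau(v-f^\circ(x)). $$
Distinguishing the terms according to whether $|v-f^\circ(x)|\le L\tau$ or not, we get
\begin{equation}\label{eq:slow}
 \rho(v+t)=\rho(v)(1+O(L^{-2}))+O(q^{-2})\qquad(|t|\le\tau L^{-3}).
\end{equation}

\subsection{The local law}

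Conditionally on $f^\circ$, the count $N(I)$ is a sum of independent indicators, with mean $\lambda(I):=M\int_I\rho$. Cut $\R$ into $M$ intervals with $\lambda=1$, and apply Bernstein's inequality to each of the at most $M^2$ unions of consecutive ones. Any interval lies between two such unions whose means differ by at most $2$. With probability $1-O(q^{-2})$, we thus have
\begin{equation}\label{eq:N-lambda}
 N(I)-\lambda(I)\ll\sqrt{L\lambda(I)}+L\ll\lambda(I)/L+L^2
\end{equation}
for all intervals $I$. Almost surely this holds for all large $q$.

Take first $I=[v,v+\tau L^{-3}]$, for which $M|I|$ exceeds every fixed power of $L$. Comparing~\eqref{eq:slow} and~\eqref{eq:N-lambda} with Proposition~\ref{prop:sum}, we find
\begin{equation}\label{eq:rho}
 \|\rho-\fg_q\|_\infty\ll L^{-1/2-\delta}.
\end{equation}
Substituting this back in~\eqref{eq:N-lambda}, for arbitrary $I$, proves part (1). The finitely many remaining $q$ are absorbed in the implied constant.

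\subsection{Poisson statistics}

Let $h\ge0$ be continuous with compact support, and let $\cV:=\{v:1/L\le\rho(v)\le1\}$. Consider the Laplace functional
$$ \Psi:=\int_\cV\exp\Big(-\sum_{x\in\Sigma_q}h\big(M\rho(v)(f(x)-v)\big)\Big)\rho(v)\df v. $$
Condition on $f^\circ$. For $v\in\cV$, the exponential has mean $\prod_x(1-r_x)$, where
$$ r_x:=\frac1{M\rho(v)}\int_\R(1-\e^{-h(y)})\,\gamma_\tau\Big(v+\frac y{M\rho(v)}-f^\circ(x)\Big)\df y\ll_h\frac L{M\tau}=o(1). $$
By~\eqref{eq:slow}, we have $\sum_xr_x=\int(1-\e^{-h})+o(1)$, uniformly in $v\in\cV$. Next, a change in a single $\zeta_x$ affects the integrand of $\Psi$ only on a set of measure $O_h(L/M)$, and the integrand lies in $[0,1]$. By McDiarmid's inequality, $\Psi$ is within $1/L$ of its conditional mean, except with probability $O_h(q^{-2})$.

Both $\rho$ and $\fg_q$ are probability densities, so~\eqref{eq:rho} implies $\|\rho-\fg_q\|_{L^1}\to0$ and $\int_\cV\rho\to1$. Hence, almost surely,
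$$ \Psi\longrightarrow\exp\Big(-\int_\R(1-\e^{-h})\Big)\qquad(q\to\infty). $$
This holds simultaneously for all piecewise linear $h$ with rational nodes and values. By monotonicity in $h$, it then holds for all $h$. The limit is the Laplace functional of the Poisson process of intensity $1$. This proves part (2) with $\rho$ in place of $\fg_q$.

Finally, the two laws of $v$ are close in total variation, and~\eqref{eq:rho} shows that the dilation factor $\fg_q(v)/\rho(v)$ tends to $1$ in probability. We may therefore replace $\rho$ by $\fg_q$, which completes the proof. \qed

\end{document}
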